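# Sufficient Statistics and the Number of Identifiable Types in Dynamic Discrete Choice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many unobserved types can a panel identify when each type follows its own Markov chain? The initial state and the transition counts form a sufficient statistic. If this statistic takes $R$ values and each type has $M$ parameters, at most $R/M$ types can be identified. Known conditions for global identification stop far below this bound. I show that the bound is attained. In every sufficiently long panel, $K$ types are generically locally identified if and only if $KM\le R$, and they are generically globally identified whenever $KM<R$. The result covers multinomial choices, any number of lags, and capped duration dependence. With $n$ states, unrestricted transitions and a fixed number $T\ge2$ of transitions, the largest identified number of types is $(1-o(1))n^{T-1}$ as $n$ grows. Three periods identify $n-1$ types, and four periods identify $n^2-n-1$.

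## 1 Introduction

People who have made a choice in the past tend to make it again. The past choice may have changed their incentives, or they may differ permanently in ways that the researcher does not observe (Heckman, 1981). Applied work on dynamic discrete choice usually separates these explanations by assuming that the population consists of $K$ unobserved types, each following its own Markov chain (Keane and Wolpin, 1997; Arcidiacono and Miller, 2011). The flexibility of this approach depends on how large $K$ can be. It is therefore a basic question how many types a panel of given length can identify.

The literature offers two kinds of answers. The first gives sufficient conditions in terms of the ranks of matrices of observed probabilities (Kasahara and Shimotsu, 2009; Hu and Shum, 2012). With $n$ states, Gupta, Kumar and Vassilvitskii (2016) recover up to $n/2$ types from three periods, and Higgins and Jochmans (2023) recover up to $n$ types from four. These arguments factor a matrix indexed by two segments of the history, so the number of types is limited by the number of values of the shorter segment.

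The second kind of answer counts equations. For binary choices and $T$ transitions, Browning and Carro (2014) find that histories have $T(T+1)+2$ distinct probabilities, and they study generic local identification with about $T^2/4$ types. Their global result reaches only $(T+1)/2$ types (Browning and Carro, 2013). To my knowledge, this gap has remained open. With more than two states, it has not been known whether the counting bound can be reached even locally.

This paper takes up the question with an idea from the fixed-effects literature. Aguirregabiria, Gu and Luo (2018) write the log-probability of a choice history as a linear function of counts. They remove the redundancies among these counts and reduce identification to linear independence of the resulting statistics. They use the sufficient statistic to eliminate the heterogeneity. I use it to measure how much heterogeneity can be recovered. Its values can be arranged as a set of lattice points, and the linear dependencies in that set control the identification of the mixture.

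The main result, Proposition 5, is that in long panels the order condition is necessary and sufficient for generic local identification. One overidentifying restriction is enough for generic global identification. Propositions 2 to 4 give explicit results for short panels. They come within two types of the bound for binary choices with $T\ge4$, and within one type for three periods. For each fixed $T\ge2$, their ratio to the bound tends to one as $n$ grows. All these results are generic, in the sense of Allman, Matias and Rhodes (2009). Unlike the rank conditions above, they do not come with a reconstruction algorithm.

The proofs also borrow from the geometry of secant varieties. The passage from local to global identification uses theorems of Chiantini and Ciliberto (2002) and Massarenti and Mella (2024). Lemma 3 is a splitting argument in the style of Abo, Ottaviani and Peterson (2009). Lemma 4 adapts the stationarity argument of Ådlandsvik (1987) and Taveira Blomenhofer and Casarotti (2023). It replaces their hypotheses with a condition on lattice points, related to one in Laface, Massarenti and Rischter (2022).

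The last step is the differential Horace method of Alexander and Hirschowitz (1995, 2000), which Abo, Brambilla, Galuppi and Oneto (2024) combined with stationarity for Segre–Veronese varieties. The asymptotic theorem of Alexander and Hirschowitz concerns high powers of an ample line bundle. It does not apply here, because history probabilities stay linear in the initial distribution however long the panel is.

Section 2 sets out the model. Section 3 contains the identification results, and Section 4 notes their consequences for estimation. Section 5 concludes. The proofs are in the Appendix.

## 2 Model

An individual's state $y_t$ is observed at $t=0,1,\dots,T$ and belongs to a set $\mathcal Y$ with $n\ge2$ elements. The set $E\subseteq\mathcal Y^2$ of feasible transitions is known. Let
$$M=|E|,\qquad q=M-n.$$

There are $K$ types. Type $k$ has a transition matrix $P^k$ supported on $E$ and a vector $w^k$, where $w^k_a$ is the probability of being of type $k$ and starting in state $a$. The parameter $\theta_k=(w^k,P^k)$ has $n+q=M$ free coordinates. A parameter value $(\theta_1,\dots,\theta_K)$ is *admissible* if each $P^k$ is stochastic and the $w_a^k$ are nonnegative and sum to one. Thus the dependence between type and initial condition is unrestricted. A feasible history $\tilde y=(y_0,\dots,y_T)$ has probability
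$$\mathbb P(\tilde y)=\sum_{k=1}^K\phi_{\tilde y}(\theta_k),\qquad \phi_{\tilde y}(w,P)=w_{y_0}\prod_{t=1}^TP_{y_{t-1}y_t}.\tag{1}$$

*ASSUMPTION 1. (A) $E$ contains a cycle that visits every state exactly once. (B) Every state has at least two feasible successors.* ■

The assumption is maintained throughout. Part (B) implies $q\ge n$. The following models satisfy it.

*(a) Unrestricted transitions.* Here $E=\mathcal Y^2$, so $M=n^2$ and $q=n(n-1)$.

*(b) Several lags.* The state is the vector of the last $\ell$ choices. A de Bruijn sequence supplies the cycle.

*(c) Duration dependence.* The state is the last choice together with its duration, capped at a known value, as in Aguirregabiria, Gu and Luo (2018). The cycle stays in each alternative until the cap and then moves to the next alternative. ■

A property holds *generically* if it holds outside a Lebesgue-null set of admissible values. The model is *locally identified* if, generically, only finitely many admissible values give the same distribution (1). It is *identified* if, generically, these values are just the relabelings of the types. Zero weights are admissible, so identification also rules out explanations with fewer types.

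## 3 Identification

### 3.1 Preliminaries

Let $D^{(x,y)}$ be the number of transitions from $x$ to $y$ in a history. For positive parameters,
$$\ln\phi_{\tilde y}(\theta)=\ln w_{y_0}+\sum_{(x,y)\in E}D^{(x,y)}\ln P_{xy}.$$
Hence $U=(y_0,D)$ is a sufficient statistic, and I write $\phi_U$ for $\phi_{\tilde y}$. Let $R$ be the number of values that $U$ takes on feasible histories. Sufficiency gives the order condition.

*PROPOSITION 1. If $KM>R$, then generically a continuum of admissible values gives the same distribution of histories.* ■

*A reduced statistic.* Fix the cycle in Assumption 1, and call the other $q$ feasible transitions *jumps*. Let $p$ be the vector of their probabilities, so that $\theta=(w,p)$. Let $m\in\mathbb N^q$ be the vector of their counts, with sum $|m|$. Let $\mathcal A_a$ be the set of values of $m$ over the histories that start at $a$.

*LEMMA 1. Under Assumption 1(A), with $q\geq1$: (i) $(y_0,m)$ determines $U$. (ii) The $R$ polynomials $\phi_U$ are linearly independent. (iii) There is a constant $v>0$, the same for all $a$, such that $|\mathcal A_a|=vT^q+O(T^{q-1})$.* ■

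Because the rows of $P$ sum to one, the $\phi_U$ are not monomials in the free parameters. When jumps are rare, however, $\phi_U$ is close to $w_{y_0}p^m$. By part (i), no two values of $U$ merge in this limit. Define two complex vector spaces, both of dimension $R$:
$$W=\operatorname{span}\{\phi_U\},\qquad \overline W=\operatorname{span}\{w_ap^m: a\in\mathcal Y,\ m\in\mathcal A_a\}.$$

*Separation.* Let $V$ be a finite-dimensional space of polynomials in $\theta\in\mathbb C^M$ that are linear in $w$. Say that $V$ *separates $K$ types* if there are points $\theta_1,\dots,\theta_K$ at which the $KM$ linear conditions
$$\nabla f(\theta_k)=0,\qquad k=1,\dots,K,\tag{2}$$
on $f\in V$ are independent. They are then independent at generic points. For $V=W$, separation means that the Jacobian of (1) has full column rank.

Say that $V$ *strictly separates $K$ types* if, for some such points, a solution $f$ of (2) has a Hessian of rank $M-1$ at $\theta_1$. This is the largest possible rank, because linearity in $w$ puts the direction $(w,0)$ in the kernel. Both properties pass to larger spaces and to fewer types.

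*LEMMA 2. (i) If $\overline W$ separates, or strictly separates, $K$ types, then so does $W$. (ii) If $W$ separates $K$ types, the model with $K$ types is locally identified. (iii) If $W$ strictly separates $K$ types, that model is identified. (iv) If $E=\mathcal Y^2$, $T\ge2$ and $W$ separates $K+1$ types, the model with $K$ types is identified.* ■

The next two lemmas establish separation. The first assigns the types to initial states.

*LEMMA 3. Let $V=\bigoplus_aw_aG_a$, where each $G_a$ is a space of polynomials in $p\in\mathbb C^q$, and let $K=\sum_aK_a$ with integers $K_a\geq0$. Suppose that, for each $a$, the values and gradients at $K_a$ generic points are $K_a(q+1)$ independent functionals on $G_a$, and that $K_aq+K\le\dim G_a$. Then $V$ separates $K$ types.* ■

The *rank* of a space $V$, written $\operatorname{rk}V$, is the dimension of $\{\nabla f(\theta):f\in V\}$ at a generic point $\theta$. Call $V$ *balanced* if every subspace $V'$ satisfies
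$$\dim V'\le\frac{\operatorname{rk}V'}{M}\,\dim V.$$

*LEMMA 4. (i) If $V$ is balanced and $\dim V-(K-1)M>\binom M2$, then $V$ separates $K$ types. (ii) If $V$ is balanced and $K\ge\dim V/M+M$, then at generic points (2) has only the zero solution. (iii) If $V$ is spanned by monomials whose exponent vectors form a disjoint union of bases of $\mathbb R^M$, then $V$ is balanced.* ■

Lemmas 2 and 4 give a criterion for any $T$. If the vectors $(e_{y_0},m)$, where $e_a$ is the $a$-th unit vector, contain $K+M/2$ or more disjoint bases, then $K$ types are locally identified.

### 3.2 Binary choice models

Let $n=2$ and $E=\mathcal Y^2$. Then $M=4$ and $R=T(T+1)+2$.

*PROPOSITION 2. For $T\ge4$, the binary model is identified whenever $K\le T(T+1)/4-1$.* ■

*EXAMPLE 1.* With $T=8$, Proposition 2 identifies 17 types, and Proposition 1 rules out 19. The global condition of Browning and Carro (2013) covers four. ■

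The binary case is closely related to the simultaneous decomposition of two ternary forms (Dionisi and Fontanari, 2001). It needs only interpolation in the plane.

### 3.3 Multinomial choice models

#### 3.3.1 Models with three or four periods

With unrestricted transitions, $R\le n^{T+1}$, so the order condition requires $K\le n^{T-1}$.

*PROPOSITION 3. Let $E=\mathcal Y^2$. (i) For $T=2$, the model is locally identified if and only if $K\le n$, and it is identified if $K\le n-1$. (ii) For $T=3$, it is locally identified if $K\le n^2-n$, and identified if $K\le n^2-n-1$.* ■

*EXAMPLE 2.* With ten states, three periods identify 9 types and four periods identify 89. The rank conditions cited in the Introduction cover 5 and 10. ■

#### 3.3.2 Models with many states

*PROPOSITION 4. Let $E=\mathcal Y^2$, $T\ge2$ and $n\ge T+2$. The model is identified whenever*
$$K\le\left\lfloor\frac{n(n-1)\cdots(n-T)}{n^2-1}\right\rfloor-\frac{n^2}{2}.$$
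■

For $T\ge4$, the right side is $(1-o(1))n^{T-1}$ as $n\to\infty$. With Proposition 3, this shows that the order condition is asymptotically sharp for every fixed $T\ge2$.

#### 3.3.3 Long panels

*PROPOSITION 5. For every $E$ satisfying Assumption 1 there is a $T_0$ such that, for all $T\ge T_0$ and all $K$:*

*(i) the model is locally identified if and only if $KM\le R$;*

*(ii) the model is identified whenever $KM<R$.* ■

By Lemma 1, the largest identified number of types is $(nv/M)T^q+O(T^{q-1})$. With unrestricted transitions it has order $T^{n(n-1)}$.

*EXAMPLE 3.* In a machine replacement model, let the state be the machine's age, capped at $d^*\ge1$. Then $n=q=d^*+1$, and the number of identified types has order $T^{d^*+1}$. ■

Table 1 collects the results.

**Table 1. Number of types that can be identified**

| Model | Identified for $K$ up to | Not locally identified for $K$ above |
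|---|---|---|
| Binary, $T\ge4$ | $T(T+1)/4-1$ | $(T(T+1)+2)/4$ |
| Unrestricted, $T=2$ | $n-1$ | $n$ |
| Unrestricted, $T=3$ | $n^2-n-1$ | $n^2$ |
| Unrestricted, fixed $T\ge4$, $n\to\infty$ | $(1-o(1))n^{T-1}$ | $n^{T-1}$ |
| Assumption 1, $T\ge T_0$ | $(R-1)/M$ | $R/M$ |

## 4 Estimation and Inference

In a sample of $N$ individuals, let $N_U$ be the number with statistic $U$. The log-likelihood is $\sum_UN_U\ln\sum_k\phi_U(\theta_k)$. In each case where Section 3 proves identification, a generic parameter value is interior, is unique up to labels, and has a Jacobian of full column rank. The classical theory for multinomial models (Birch, 1964) therefore applies. Up to labels, the maximum likelihood estimator is $\sqrt N$-consistent and asymptotically normal. The likelihood ratio statistic against an unrestricted distribution of $U$ is asymptotically chi-square with $R-KM$ degrees of freedom.

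## 5 Conclusions

The number of values of the sufficient statistic determines how many Markov types a panel can identify. The order condition is exact in long panels, and asymptotically exact in short panels with many states.

Three points remain open. The threshold $T_0$ is not explicit. The exact number of types is not determined for every pair $(n,T)$. In the just-identified case $KM=R$, Proposition 5 shows that the identified set is finite but does not decide whether it consists only of relabelings.

## Appendix. Proofs

Except in the proof of Proposition 1, parameters are complex. Points are *generic* if they are chosen outside proper algebraic subsets, which may depend on earlier choices. The exceptional sets of parameter values lie in proper algebraic subsets and are invariant under a common rescaling of the $w^k$. They are therefore null among admissible values.

Write $\Phi=(\phi_U)_U$ and $F(\theta_1,\dots,\theta_K)=\sum_k\Phi(\theta_k)$. The following fact is used repeatedly.

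**(F)** Vanishing at $j$ generic points lowers the dimension of a space $V$ of polynomials by $\min(j,\dim V)$.

Indeed, a nonzero polynomial does not vanish at a generic point.

**Proof of Proposition 1.** The distribution (1) is a function of $F\in\mathbb R^R$. At a generic interior point, the Jacobian of $F$ has locally constant rank at most $R<KM$. The level set through that point is thus locally a manifold of positive dimension. The total weight $\sum_{k,a}w^k_a$ is a linear function of $F$, so nearby points of this manifold are admissible. ■

**Proof of Lemma 1.** Label the states by residues modulo $n$, so that the cycle consists of the transitions $x\to x+1$.

(i) Adding up the increments of a history gives
$$y_T\equiv y_0+(T-|m|)+\sum_{(x,y)}m_{xy}(y-x)\pmod n.$$
So $(y_0,m)$ determines $y_T$. At each state $x$, exits minus entries equal $1\{y_0=x\}-1\{y_T=x\}$. This determines every difference $D^{(x,x+1)}-D^{(x-1,x)}$. The counts $D^{(x,x+1)}$ sum to $T-|m|$, so they are determined too.

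(ii) For $s\ne0$, define
$$\phi^s_U(w,p)=s^{-|m|}\phi_U(w,sp)=w_{y_0}p^m\prod_x\Big(1-s\sum_yp_{xy}\Big)^{D^{(x,x+1)}}.\tag{A.1}$$
The right side is a polynomial in $s$. At $s=0$ these functions are distinct monomials, by (i). They are therefore independent for small $s\neq0$, and rescaling shows that the $\phi_U$ are independent.

(iii) A shorter path can be padded with cycle steps. So $m\in\mathcal A_a$ if and only if some path from $a$ with at most $T$ steps has jump counts $m$.

A circulation is a nonnegative function on $E$ with equal inflow and outflow at every state. For $m\in\mathbb R^q_+$, let $\nu(m)$ be the least total mass of a circulation that equals $m$ on the jumps. The function $\nu$ is convex, piecewise linear and positively homogeneous. Any jump can be closed into a loop, or replaced, by at most $n-1$ cycle steps. Hence $|m|\le\nu(m)\le n|m|$, and adding one jump to $m$ changes $\nu$ by at most $n$.

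Given $m$, the flows on the cycle are determined up to a common additive constant, and the least circulation makes one of them zero. It is therefore integral when $m$ is. Adding one full turn of the cycle makes it connected, so it has an Euler circuit from $a$. Conversely, any history can be closed with fewer than $n$ cycle steps. Thus
$$\{m\in\mathbb N^q:\nu(m)\le T-n\}\subseteq\mathcal A_a\subseteq\{m\in\mathbb N^q:\nu(m)\le T+n\}.\tag{A.2}$$
Counting lattice points proves (iii), with $v$ the volume of the polytope $\{\nu\le1\}$. ■

**Proof of Lemma 2.** (i) Fix points that establish the property for $\overline W$, and write (2) as a matrix in the basis (A.1). This matrix has full row rank at $s=0$. For small $s$ it keeps full row rank, and its kernel varies continuously. A Hessian rank of $M-1$ also persists. For $s\ne0$, the span of (A.1) is $W$ after a linear change of variables.

(ii) The differential of $F$ is injective outside a proper algebraic set $Z$. The set $F(Z)$ has dimension less than $KM$, which is the dimension of the image of $F$. So a generic fiber misses $Z$. It consists of isolated points and is finite.

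For (iii) and (iv), let $X$ be the Zariski closure of the image of $\Phi$. It is an irreducible cone that spans $\mathbb C^R$. The quantities $w_a$ and $w_aP_{ay}$ are linear functions of $\Phi(\theta)$. So $\Phi(\theta)$ determines $\theta$ when no $w_a$ is zero, $X$ has dimension $M$, and $\theta$ gives local coordinates at its generic points. It suffices to show that a generic sum of $K$ points of $X$ has only one such decomposition, up to order. I use two published results about an irreducible cone $X$ of dimension $M$ that spans $\mathbb C^R$.

* *Chiantini and Ciliberto (2002, Theorem 1.4).* Let $KM<R$. Suppose that a general hyperplane tangent to $\mathbb PX$ at $K$ general points has these points as isolated points of tangency. Then it is tangent at no other smooth point.
* *Massarenti and Mella (2024, Theorem 1.5).* Suppose that the tangent spaces of $X$ at $K+1$ general points are linearly independent, and that the Gauss map of $\mathbb PX$, which sends a point to its tangent space, is generically finite. Then a general sum of $K$ points of $X$ has a unique decomposition.

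(iii) Strict separation implies $KM<R$. Consider the pairs consisting of points where (2) is independent and a solution $f$. They form a vector bundle over an irreducible base. The Hessian condition at $\theta_1$ holds on a nonempty Zariski-open subset. By symmetry, it holds generically at all $K$ points. These are then isolated points of tangency, and the first theorem applies.

Decompositions with a singular summand, or with dependent tangent spaces, have sums in a set of dimension less than $KM$. Hence, for every decomposition of a generic sum, the tangent spaces at the summands span the tangent space of the variety of sums (Terracini's lemma). A hyperplane tangent at the summands of one decomposition is thus tangent at those of any other. By the theorem, each summand of a second decomposition is proportional to some $\Phi(\theta_k)$. The vectors $\Phi(\theta_k)$ are linearly independent, so the two decompositions agree.

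(iv) Only the Gauss map needs checking. Split $\mathbb C^R$ into blocks by initial state, so that $\Phi=(w_a\psi_a(P))_a$. Take $\theta$ with no zero entry in $w$ or $P$. Since $T\ge2$, a single block $w_a\psi_a(P)$ determines $w_a$ by summation, and determines $P_{xy}$ as the ratio of the probabilities of $(a,x,y)$ and $(a,x)$. So each block is an injective immersion of $(w_a,P)$. The tangent space consists of the vectors
$$\big(\dot w_a\psi_a+w_a\,\partial_{\dot P}\psi_a\big)_a .$$
If such a vector vanishes on one block, then $\dot P=0$. The tangent space therefore meets block $a$ in the line through $\psi_a(P)$, and this line determines $P$.

Suppose that $(w',P)$ has the same tangent space as $(w,P)$. Then for each $\dot P$ there is a $\dot P'$ with $w_a'\dot P=w_a\dot P'$ for all $a$. So $w'$ is proportional to $w$, and the Gauss map is generically injective. ■

**Proof of Lemma 3.** Write $f=\sum_bw_bf_b(p)$. For each $a$, give $K_a$ of the points the coordinate $w=e_a$, and choose all the $p$ coordinates generically. At a point $(e_a,p)$, condition (2) says that $f_b(p)=0$ for all $b$ and $\nabla f_a(p)=0$. The conditions thus split by block. On $G_a$ they require a zero value and gradient at $K_a$ points, and a zero value at $K-K_a$ further points. These $K_aq+K$ conditions are independent, by hypothesis and (F). ■

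**Proof of Lemma 4.** Let $\rho=\dim V>0$. Write $V(\theta_1,\dots,\theta_k)$ for the subspace with zero gradient at the listed points. Let $d_k$ and $r_k$ be its dimension and rank when the points are generic. Then $d_{k+1}=d_k-r_k$, and $r_k$ is nonincreasing. Also $r_k=0$ only if $d_k=0$, because $V$ contains no nonzero constant. Suppose $V$ is balanced, so that $r_0=M$.

I claim that $r_k=r_{k+1}=r$ with $0<r<M$ is impossible. Suppose it occurs, and put
$$L(\theta;\theta_1,\dots,\theta_k)=\{\nabla f(\theta):f\in V(\theta_1,\dots,\theta_k)\}.$$
At generic points, $L(\theta;\theta_1,\dots,\theta_{k+1})$ is contained in both $L(\theta;\theta_1,\dots,\theta_k)$ and $L(\theta;\theta_2,\dots,\theta_{k+1})$. All three spaces have dimension $r$, so they coincide. Repeating this $k$ times gives
$$L(\theta;\theta_1,\dots,\theta_k)=L(\theta;\theta_{k+1},\dots,\theta_{2k}).$$

Fix generic $\theta_{k+1},\dots,\theta_{2k}$. Let $V'$ consist of the $f\in V$ whose gradient lies in the right-hand space for generic $\theta$. Then $\operatorname{rk}V'\le r$, and $V'$ contains $V(\theta_1,\dots,\theta_k)$ for generic $\theta_1,\dots,\theta_k$. Each space $V'(\theta_1,\dots,\theta_j)$ with $j\le k$ lies between these two, so it has rank exactly $r$. Therefore
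$$\rho-kM\le d_k=\dim V'-kr\le\frac rM(\rho-kM).$$
Since $d_k>0$, the last inequality gives $\rho-kM>0$. The outer inequality then contradicts $r<M$. This proves the claim.

Once $r_k$ falls below $M$, it decreases strictly until it reaches zero. So $r_k<M$ implies $d_k=\sum_{j\geq k}r_j\le\binom M2$. Under the hypothesis of (i), $d_k\ge\rho-kM>\binom M2$ for all $k<K$. Hence $r_k=M$ for all $k<K$, which proves (i). There are at most $\rho/M$ indices with $r_k=M$, and at most $M-1$ with $0<r_k<M$. This proves (ii).

For (iii), order the monomials lexicographically. Polynomials with linearly independent leading exponents are algebraically independent, because distinct products of their powers have distinct leading exponents. They therefore have independent gradients at a generic point. This gives:

**(L)** A space $V'$ has exactly $\dim V'$ distinct leading exponents, and they span a linear space of dimension at most $\operatorname{rk}V'$.

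Suppose that the exponents of $V$ form $B$ disjoint bases. A subspace of rank $r$ has at most $r$ leading exponents in each basis. Its dimension is therefore at most $rB=r\dim V/M$. ■

**Proof of Proposition 2.** The cycle is $0\to1\to0$, and the jumps are $0\to0$ and $1\to1$. Thus
$$\mathcal A_0=\{(i,j)\in\mathbb N^2:i+j\le T-1\}\cup\{(T,0)\},$$
and $\mathcal A_1$ is its mirror image. Each block of $\overline W$ has dimension $T(T+1)/2+1$ and contains all polynomials of degree at most $T-1$ in two variables.

The planar case of the Alexander–Hirschowitz theorem (1995) states the following. Values and gradients at $j$ generic points are independent on polynomials of degree at most $\delta$ whenever $3j\le\binom{\delta+2}2$, except when $(\delta,j)$ is $(2,2)$ or $(4,5)$.

Split $K'=K+1\le T(T+1)/4$ as $K_0+K_1$, with $K_a\le(K'+1)/2$. For $T\ge4$,
$$3K_a\le\tfrac38T(T+1)+\tfrac32\le\tfrac12T(T+1),\qquad 2K_a+K'\le\tfrac12T(T+1)+1 .$$
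The exceptions do not arise, since $T-1\geq3$, and $K_a\le4$ when $T=5$. By Lemma 3, $\overline W$ separates $K+1$ types. Apply Lemma 2(i) and (iv). ■

**Proof of Proposition 3.** Write $W=\bigoplus_aw_aG_a$. It suffices to show that $W$ separates $n$ types when $T=2$, and $n^2-n$ types when $T=3$. The conclusions then follow from Lemma 2 and Proposition 1.

(i) For $T=2$, the statistic determines the history, so $\dim G_a=n^2$. The value and gradient at one generic point are independent on $G_a$, by the immersion property in the proof of Lemma 2(iv). Apply Lemma 3 with $K_a=1$ and $K=n$, noting that $q+n=n^2$.

(ii) I first show that the values and gradients at $n-1$ generic points are independent on $G_a$. Equivalently, the gradients with respect to $(w_a,P)$ are independent on $w_aG_a$. Where $w_a\ne0$, take as coordinates $u_b=w_aP_{ab}$ for $b\in\mathcal Y$, together with the $(n-1)^2$ free entries of the rows other than $a$.

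The block contains the space $V_0=\bigoplus_{b\ne a}u_bG'_b$, where
$$G'_b=\operatorname{span}\{P_{bc}P_{ce}:c\ne a,\ e\in\mathcal Y\}.$$
By the case $T=2$, $\dim G'_b=n(n-1)$. The products $u_bP_{bc}P_{ce}$ determine every row $c\ne a$ as ratios, and then determine $u_b$. So the value and gradient at one generic point are independent on $G'_b$. Since $(n-1)^2+(n-1)=n(n-1)$, Lemma 3 shows that $V_0$ separates $n-1$ types in the coordinates other than $u_a$.

The block also contains the probabilities $u_au_c/w_a$ of the initial segments $(a,a,c)$ with $c\neq a$. Call their span $V_1$. Choose $n-1$ generic points on the hyperplane $u_a=0$. There, the derivatives in the other coordinates vanish on $V_1$ and are independent on $V_0$. The derivatives in $u_a$ vanish on $V_0$. On $V_1$ they form the square matrix with rows $(u_c/w_a)_{c\ne a}$, which is nonsingular. This proves the first step.

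The histories $(a,b,c,e)$ with $b\ne a$ have distinct statistics, so $\dim G_a\ge n^2(n-1)$. Apply Lemma 3 with $K_a=n-1$ and $K=n(n-1)$, for which $K_aq+K=n^2(n-1)$. ■

**Proof of Proposition 4.** Use $w$ and the off-diagonal entries of $P$ as the $M=n^2$ coordinates. A path with at most $T$ steps and no repeated state has a probability that is a monomial in these coordinates. This probability belongs to $W$, because it is the sum over the continuations of the path. Distinct paths give distinct monomials.

Let $\mathcal O$ be the set of exponents of such paths with exactly $T$ steps. It has $n(n-1)\cdots(n-T)$ elements. It lies in the hyperplane $H$ on which the degree in $P$ is $T$ times the degree in $w$.

The set $\mathcal O$ spans $H$. To see this, suppose that $c(y_0)+\sum_tg(y_{t-1},y_t)$ vanishes on all these paths. Varying $y_T$ shows that $g(x,y)$ depends only on $x$. Varying $y_{T-1}$ then shows that $g$ is constant. Both variations are possible because $n\ge T+2$ and $T\ge2$. Hence $c=-Tg$, and $\mathcal O$ has a one-dimensional annihilator.

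Permutations of the states act linearly on $H$ and transitively on $\mathcal O$. A subspace of codimension $r$ in $H$ misses at least $r$ elements of any basis of $H$. Take a basis inside $\mathcal O$ and average over its images under the permutations. This shows that the subspace misses at least $r|\mathcal O|/(M-1)$ elements of $\mathcal O$.

By Edmonds (1965), a finite set of vectors contains $B$ disjoint bases of its span if every subspace of codimension $r$ misses at least $rB$ of them. So $\mathcal O$ contains $B=\lfloor|\mathcal O|/(M-1)\rfloor$ disjoint bases of $H$.

There are at least $B$ paths with $T-1$ steps and no repeated state, and their exponents lie outside $H$. Adding one to each basis gives $B$ disjoint bases of $\mathbb R^M$. By Lemma 4(iii) and (i), $W$ separates $K+1$ types when $K\le B-M/2$. Apply Lemma 2(iv). ■

**Proof of Proposition 5.** By Proposition 1 and Lemma 2, it suffices to prove two statements for large $T$:

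* **(S1)** Under Assumption 1(A), with $q\ge1$, $\overline W$ separates $K$ types whenever $KM\le R$.
* **(S2)** If also $q\ge n$, it strictly separates $K$ types whenever $KM<R$.

Both properties pass to fewer types, so assume $0\le R-KM\le M$. The proof of (S1) is by induction on $q$. Implied constants depend only on $E$.

*Step 1. Large subspaces are balanced.* Fix $c$. I show that, for large $T$, every $V\subseteq\overline W$ of codimension at most $cT^{q-1}$ is balanced. By Lemma 1, $\dim V=nvT^q+O(T^{q-1})$.

Let $V'\subseteq V$ have rank $r$, with $0<r<M$, and let $\Lambda$ be the span of its leading exponents. Suppose these exponents involve $j$ different initial states. Let $\Lambda_0$ be the subspace of $\Lambda$ on which the $w$-exponents vanish. By (L), $j+\dim\Lambda_0=\dim\Lambda\le r$.

If $\dim\Lambda_0<q$, the leading exponents in each block lie in a proper affine subspace of $\mathbb R^q$. Such a subspace contains at most $(T+1)^{q-1}$ points of $\{0,\dots,T\}^q$. So $\dim V'=O(T^{q-1})$.

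If $\dim\Lambda_0=q$, then $j\le r-q$, and $\dim V'\le(r-q)vT^q+O(T^{q-1})$. Moreover $(r-q)/n<r/M$, because $r<M=n+q$.

In both cases, $\dim V'\le r\dim V/M$ for large $T$.

*Step 2. The case $q=1$.* Each $\mathcal A_a$ is an interval $\{0,\dots,R_a-1\}$ with $R_a=vT+O(1)$. Since $M=n+1$, we have $K\le R_a$ for large $T$, and $\sum_a(R_a-K)\ge K$. Choose integers $0\le K_a\le R_a-K$ with sum $K$. Hermite interpolation in one variable and Lemma 3 give (S1).

*Step 3. A limit of the conditions.* Let $q\ge2$. Write $\theta=(\xi,z)$, where $z$ is the probability of the last jump. Every $f\in\overline W$ has a unique expansion
$$f=f_0(\xi)+zf_1(\xi)+z^2f_2(\xi,z).$$
The three terms range over spaces $V_0,V_1,V_2$, of dimensions $R_0,R_1,R_2$. The space $V_0$ is the space $\overline W$ of the model without the last jump. By (A.2), and because one jump changes $\nu$ by at most $n$, both $R_0$ and $R_1$ are asymptotic to the same positive multiple of $T^{q-1}$. Write
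$$R_0=(M-1)u+\epsilon,\quad 0\le\epsilon<M-1,\qquad K'=K-u-\epsilon .$$
Then $u\to\infty$ and $K'\to\infty$.

Impose (2) at three groups of points:

* $K'$ generic points $\theta_k$;
* $u$ points $(\xi_i,0)$;
* $\epsilon$ points $(\eta_j,s)$.

Here the $\xi_i$ and $\eta_j$ are generic, and $s\ne0$. Parametrize $f=s^2g+h$, with $g\in V_0$ and $h=zf_1+z^2f_2\in V_1\oplus V_2$.

At $(\xi_i,0)$, the conditions are $\nabla g(\xi_i)=0$ and $f_1(\xi_i)=0$. At $(\eta_j,s)$, linearity in $w$ makes $f$ a linear combination of the entries of $\nabla_\xi f$. So the conditions there are equivalent to the vanishing of
$$s^{-1}\nabla_\xi f=\nabla f_1+s(\nabla g+\nabla_\xi f_2),\qquad s^{-2}(f-s\,\partial_zf)=g-f_2-s\,\partial_zf_2 .$$
In this form, all $KM$ conditions on $(g,h)$ are polynomial in $s$. At $s=0$ they become
$$\nabla g(\xi_i)=0,\qquad g(\eta_j)=f_2(\eta_j,0),\tag{A.3}$$
$$\nabla f_1(\eta_j)=0,\qquad\nabla h(\theta_k)=0,\qquad f_1(\xi_i)=0.\tag{A.4}$$

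By the induction hypothesis and (F), the $R_0$ conditions (A.3) have exactly one solution $g$ for each $h$. It remains to show that the conditions (A.4) on $h$ are independent. Independence of the whole system then holds for small $s\ne0$, which proves (S1).

*Step 4. Independence of (A.4).* By (A.2), for large $T$ the space $\overline W$ contains all monomials $w_ap^m$ up to any fixed degree. Hermite interpolation therefore shows that the first group in (A.4) consists of $\epsilon(M-1)$ independent conditions. Let $V^*\subseteq V_1\oplus V_2$ be their solution space. It is balanced by Step 1, and
$$\dim V^*-MK'=u+(R-KM)\to\infty .$$
By Lemma 4(i), the second group is independent on $V^*$. It leaves a space $L$ of dimension $\ell=u+R-KM$.

The space $V_2$ is also balanced by Step 1, and
$$MK'-R_2=R_1-u+O(1)\to\infty,$$
because $u\le R_0/3$ and $R_1/R_0\to1$. By Lemma 4(ii), no nonzero element of $V_2$ has zero gradient at all the $\theta_k$. Hence the map $h\mapsto f_1$ is injective on $L$. Since $u\le\ell$, fact (F) shows that the third group is independent on $L$. This proves (S1).

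*Step 5. The Hessian.* Now let $q\ge n$ and $KM<R$, so that $\ell\ge u+1$. I first find an element of $L$ whose Hessian at $\theta_1$ has rank $M-1$.

Number the states $1,\dots,n$. Write $\theta_1=(\bar w,\bar p)$ and $\delta=p-\bar p$. The polynomial
$$\sum_{a=1}^{n-1}\Big(w_a-\frac{\bar w_a}{\bar w_n}w_n\Big)\delta_a+w_n\sum_{j=n}^q\delta_j^2$$
is linear in $w$. At $\theta_1$ it has zero gradient and a Hessian of rank $2(n-1)+(q-n+1)=M-1$. Divide its coefficients by $z^2$, expand them to second order at $\bar p$, and multiply back by $z^2$. For large $T$, this gives an $h^*\in V_2\subseteq V^*$ with the same derivatives up to order two at $\theta_1$.

Let $V^{**}$ consist of the elements of $V^*$ whose derivatives up to order two vanish at $\theta_1$. It has bounded codimension in $V^*$. By Step 1 and Lemma 4(i), the gradients at $\theta_2,\dots,\theta_{K'}$ are independent on $V^{**}$. Adding a suitable element of $V^{**}$ to $h^*$ therefore gives the required element of $L$. The elements of $L$ with this Hessian rank form a nonempty Zariski-open set, so they are dense.

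It remains to make one of them satisfy the third group in (A.4). Identify $L$ with its image under $h\mapsto f_1$; this space does not depend on the $\xi_i$. Extend $\xi_1,\dots,\xi_u$ to $\ell-1$ generic points. By (F), the elements of $L$ that vanish at all of them form a line, spanned by some $f^\circ$.

For each $i$, the other $\ell-2$ points leave a two-dimensional space, with a basis $\alpha,\beta$. The ratio $\alpha/\beta$ is not constant, so it has nonzero gradient at the generic point $\xi_i$. Since $f^\circ$ is proportional to $\beta(\xi_i)\alpha-\alpha(\xi_i)\beta$, it follows that $\nabla f^\circ(\xi_i)\ne0$. Every element of $L$ close to $f^\circ$ therefore has a zero close to each $\xi_i$.

Choose such an element with Hessian rank $M-1$ at $\theta_1$, and move the $\xi_i$ to its nearby zeros. A small move preserves the independence of (A.3)–(A.4). We obtain a solution $(g,h)$ at $s=0$ in which $h$ has the required Hessian. The system has full row rank, so this solution extends continuously to small $s\ne0$. The Hessian of $s^2g+h$ at $\theta_1$ keeps rank $M-1$. This proves (S2). ■
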